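# A short energy proof of the existence of multiple-interface solutions to the one-dimensional generalized Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang proved that, for every $k\ge2$, the equation $u_t=-(\partial_{xx}-W''(u))(u_{xx}-W'(u))$ on the line has a solution with $k$ interfaces that separate logarithmically according to a Toda-type system. We give a short, self-contained proof. We start the flow from a plain sum of kinks, read the motion law from two flux identities evaluated midway between the kinks, and control the errors by the energy dissipation.

## 1. Introduction

Let $W(s)=\frac14(1-s^2)^2$ and consider

$$u_t=-\partial_{xx}\big[u_{xx}-W'(u)\big]+W''(u)\big[u_{xx}-W'(u)\big],\qquad x\in\mathbb R.\tag{1}$$

The kink $\omega(x)=\tanh(x/\sqrt2)$ solves $\omega''=W'(\omega)$, and $m:=\int(\omega')^2=2\sqrt2/3$. Fix $k\ge2$. For $\gamma\in\mathbb R^k$ put

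$$\sigma_j=(-1)^{j+1},\qquad \omega_j=\sigma_j\,\omega(\cdot-\gamma_j),\qquad U_\gamma=\sum_{j=1}^k\omega_j-\frac{1+(-1)^k}{2}.$$

For $1\le j<k$ put

$$\varepsilon_j=e^{-\sqrt2(\gamma_{j+1}-\gamma_j)},\qquad q_j=\varepsilon_j(2\varepsilon_j-\varepsilon_{j-1}-\varepsilon_{j+1}),$$

and let $\varepsilon_j=q_j=0$ for all other $j$. The Toda system of Liu and Yang [LY1] is

$$m\gamma_j'=384\big(-\varepsilon_{j-2}\varepsilon_{j-1}+2\varepsilon_{j-1}^2-2\varepsilon_j^2+\varepsilon_j\varepsilon_{j+1}\big)=384\,(q_{j-1}-q_j),\qquad 1\le j\le k.\tag{2}$$

We abbreviate it to $\gamma'=R(\gamma)$. Let $b_j=j(k-j)/2$ and

$$\gamma^0_j(t)=\frac1{2\sqrt2}\Big[\Big(j-\frac{k+1}2\Big)\ln(1152\,t)-\sum_{i=1}^{j-1}\ln b_i+\sum_{i=j}^{k-1}\ln b_i\Big].\tag{3}$$

Then $\gamma^0_j=-\gamma^0_{k+1-j}$. Since $2b_j-b_{j-1}-b_{j+1}=1$, we have

$$\varepsilon_j(\gamma^0)=\frac{b_j}{\sqrt{1152\,t}},\qquad q_j(\gamma^0)=\frac{b_j}{1152\,t}.\tag{4}$$

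As $b_{j-1}-b_j=j-\frac{k+1}2$, it follows that $\gamma^0$ solves (2).

**Theorem.** *Let $k\ge2$. There is $C=C(k)$ such that, for every sufficiently large $T$, equation (1) has a smooth solution on $[T,\infty)\times\mathbb R$ with $u(T)=U_{\gamma^0(T)}$ and*

$$u(t)=U_{\gamma(t)}+\phi(t),\qquad \gamma=\gamma^0+h,$$

*where $\gamma$ is smooth, $\gamma_1<\dots<\gamma_k$, $\gamma_j=-\gamma_{k+1-j}$, and*

$$|h(t)|\le C\,t^{-1/4}\ln t,\qquad \|\phi(t)\|_{H^2(\mathbb R)}\le C\,t^{-1/2}\sqrt{\ln t}.\tag{5}$$

*In particular, as $t\to\infty$, $h(t)\to0$ and $\phi(t,x)\to0$ uniformly in $x$.*

This contains Theorem 1.1 of [LY1]. See Section 6 for a comparison of the constants in (3).

### Previous results

To my knowledge, the only previous proof is that of [LY1]. It adapts the Lyapunov–Schmidt construction of ancient multi-layer Allen–Cahn solutions by del Pino and Gkikas [dPG], and it uses results from the companion paper [LY2]. It requires:

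- two successive corrections of the ansatz $U_\gamma$;
- a weighted $L^\infty$ theory for the linearized fourth-order parabolic equation, based on heat kernel bounds and two blow-up arguments;
- fixed-point arguments for the projected linear problem, the nonlinear problem and the reduced system, with Lipschitz dependence on $h$;
- the evaluation of many interaction integrals, and the diagonalization of the linearized Toda system.

### What is new

The proof below needs none of these steps and quotes nothing from those papers. It also shows that the solution can be obtained from an explicit initial datum.

The difficulty is that the interfaces move with speed of order $t^{-1}$, while the error of the ansatz $U_\gamma$ is of order $t^{-1/2}$. We leave the ansatz uncorrected and treat $f=-u_{xx}+W'(u)$ as a second unknown. One elliptic estimate shows both that $u$ is close to a sum of kinks and that $f$ is close to a combination of their derivatives. The coefficients of this combination, and then the velocities, are differences of two explicit fluxes at the midpoints between the kinks. At those points the tails of the kinks have size $t^{-1/4}$ and dominate $\phi$, so the fluxes can be computed by substitution.

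The general tools come from earlier work on second-order equations. Modulation near a sum of kinks is classical [CP, FH], and Jendrej and Lawrie [JL] combine it with localized momenta for wave equations. Computing the force between kinks from the stress between them goes back to Manton [M]. The flux $P$ below is, up to sign, the discrepancy used in [BOS, BS]. Controlling the distance from a slow manifold by the dissipation follows Otto and Reznikoff [OR].

**Notation.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and the meaning of "large", depend only on $k$. We use $\|v\|_\infty+\|v_x\|_\infty\lesssim\|v\|_{H^2}$ without comment.

## 2. The flow and three identities

Write

$$F(u)=-u_{xx}+W'(u),\qquad L_u=-\partial_{xx}+W''(u),\qquad f=F(u).$$

Then (1) reads $u_t=-L_uf$.

**Local existence.** Let $u_0=U_{\gamma^0(T)}$ and $u=u_0+v$. The equation becomes

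$$v_t+v_{xxxx}=N(v):=-u_0''''+2W''(u)u_{xx}+6uu_x^2-W'(u)W''(u),\qquad v(T)=0.$$

For each integer $n\ge0$, the map $N:H^{n+2}\to H^n$ is Lipschitz on bounded sets. By the Fourier transform, $e^{-t\partial_x^4}:H^n\to H^{n+3}$ has norm $O(1+t^{-3/4})$, which is integrable at $t=0$.

The usual Picard iteration for Duhamel's formula therefore gives a unique maximal solution $v\in C([T,T_{\max});H^2)$, and $\|v\|_{H^2}$ is unbounded if $T_{\max}<\infty$. Since $v(T)=0$, Duhamel's formula upgrades continuity in $H^{n+2}$ to continuity in $H^{n+3}$. By induction and the equation, $v$ is smooth in $t$ with values in every $H^n$.

**Identities.** Since $f_t=L_uu_t$ and $L_u$ is symmetric,

$$\frac{d}{dt}\|f\|^2=-2\|u_t\|^2.\tag{6}$$

Define the fluxes

$$P=W(u)-\tfrac12u_x^2,\qquad S=-W'(u)f+u_xf_x+\tfrac12f^2.$$

Both vanish at $x=\pm\infty$, and

$$P_x=f\,u_x,\qquad S_x=u_t\,u_x.\tag{7}$$

The first identity is immediate. For the second,

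$$S_x=\big(u_{xx}-W'(u)+f\big)f_x+\big(f_{xx}-W''(u)f\big)u_x,$$

where the first bracket is $0$ and the second is $u_t$.

## 3. Two elementary lemmas

From now on $t$ is large, and

$$\delta=t^{-1/4},\qquad \lambda=\ln t.$$

Suppose $|\gamma-\gamma^0(t)|\le1$. By (4), $\varepsilon_j\asymp\delta^2$ and $\gamma_{j+1}-\gamma_j\asymp\lambda$ for $1\le j<k$. Write $U=U_\gamma$ and $Z_j=\partial_x\omega_j$. Let $p_j=(\gamma_j+\gamma_{j+1})/2$ be the midpoints, with $p_0=-\infty$ and $p_k=+\infty$, and let $I_j=(p_{j-1},p_j)$.

**Lemma 1 (sums of kinks).** *If $t$ is large and $|\gamma-\gamma^0(t)|\le1$, then the following hold.*

(a) $\|F(U)\|+\|L_UZ_j\|\lesssim\delta^2\sqrt\lambda$.

(b) $\|\mathbf 1_{I_j}U_x-Z_j\|\lesssim\delta$, *and the Gram matrix $(\langle Z_i,Z_j\rangle)$ equals $m\,\mathrm{Id}+O(\delta)$.*

(c) *At $x=p_j$, for $1\le j<k$,*

$$U=\sigma_j(1-4\sqrt{\varepsilon_j})+O(\delta^2),\qquad Z_j=-Z_{j+1}=2\sqrt2\,\sigma_j\sqrt{\varepsilon_j}+O(\delta^2).$$

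*At that point the other $Z_i$ are $O(\delta^3)$, and all $\partial_xZ_i$ are $O(\delta)$.*

(d) $\|v\|_{H^2}\lesssim\|L_Uv\|$ *for all $v\in H^2$ that are $L^2$-orthogonal to $Z_1,\dots,Z_k$.*

*Proof.* Let $\tau_i=e^{-\sqrt2|x-\gamma_i|}$. Then

$$|\omega_i|=\frac{1-\tau_i}{1+\tau_i},\qquad Z_i=\frac{2\sqrt2\,\sigma_i\tau_i}{(1+\tau_i)^2},\qquad |\partial_xZ_i|+|W''(\omega_i)-2|\lesssim\tau_i.$$

On $I_j$ we have $\tau_i\le\tau_j$ for all $i$, and

$$U=\omega_j+\sum_{i\ne j}\rho_i,\qquad \rho_i:=\omega_i-\sigma_i\operatorname{sgn}(x-\gamma_i)=O(\tau_i).$$

At $p_j$ we have $\tau_j=\tau_{j+1}=\sqrt{\varepsilon_j}$, and the other $\tau_i$ are $O(\delta^3)$. These formulas give (c).

Let $\Theta=\sum_{i<l}\tau_i\tau_l$. Since $W'(\omega_i)=2\rho_i+O(\tau_i^2)$, Taylor's formula gives, on $I_j$,

$$F(U)=W'(U)-\sum_iW'(\omega_i)=\big(W''(\omega_j)-2\big)\sum_{i\ne j}\rho_i+O\Big(\sum_{i\ne j}\tau_i^2\Big)=O(\Theta).$$

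Also $L_UZ_l=\big(W''(U)-W''(\omega_l)\big)Z_l=O(\Theta)$. Indeed, on $I_j$ the bracket is $O(\sum_{i\ne j}\tau_i)$ if $l=j$, and $O(\tau_j)$ if $l\ne j$.

Each product $\tau_i\tau_l$ with $i<l$ is a constant of size $O(\delta^2)$ on $[\gamma_i,\gamma_l]$, an interval of length $O(\lambda)$, and decays exponentially outside it. Hence $\|\Theta\|\lesssim\delta^2\sqrt\lambda$ and $\int\Theta\lesssim\delta^2\lambda$. This gives (a) and the claim about the Gram matrix. The rest of (b) follows from $U_x=\sum_iZ_i$ and $\|Z_i\|_{L^2(\mathbb R\setminus I_i)}\lesssim\delta$.

Part (d) is a standard compactness argument. If it fails, there are $t_n\to\infty$, corresponding $\gamma^n$ and $U_n=U_{\gamma^n}$, and functions $v_n$ satisfying the orthogonality conditions, with $\|v_n\|_{H^2}=1$ and $\|L_{U_n}v_n\|\to0$. Any weak $H^2$ limit point $v$ of $v_n(\cdot+\gamma_j^n)$ satisfies $L_\omega v=0$ and $\langle v,\omega'\rangle=0$. The Wronskian of $v$ and $\omega'$ is constant and vanishes at infinity. So $v$ is a multiple of $\omega'$, and hence $v=0$.

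Thus, for each $j$, $v_n(\cdot+\gamma_j^n)\to0$ pointwise and boundedly. Since $|W''(U)-2|\lesssim\sum_j\tau_j$, dominated convergence gives $\|(W''(U_n)-2)v_n\|\to0$. Therefore $\|-v_n''+2v_n\|\to0$, which contradicts $\|v_n\|_{H^2}=1$. ∎

**Lemma 2 ($\gamma^0$ is attracting).** *If $\sum_jh_j=0$ and $|h|$ is small, depending only on $k$, then*

$$h\cdot\big(R(\gamma^0(t)+h)-R(\gamma^0(t))\big)\le-\frac{|h|^2}{3t}.$$

*Proof.* For $1\le j<k$ put $w_j=\sqrt2(h_{j+1}-h_j)$ and $z_j=b_jw_j$, and let $z_0=z_k=0$. By (4), $\sqrt{1152\,t}\;\varepsilon_j(\gamma^0+h)=b_j-z_j+O(|h|^2)$. Hence

$$1152\,t\,\big(q_j(\gamma^0+h)-q_j(\gamma^0)\big)=-z_j-b_j(2z_j-z_{j-1}-z_{j+1})+O(|h|^2).$$

Since $R_j=288\sqrt2\,(q_{j-1}-q_j)$, summation by parts shows that the quantity to be estimated equals

$$288\sum_{j=1}^{k-1}w_j\big(q_j(\gamma^0+h)-q_j(\gamma^0)\big)=-\frac1{4t}\Big[\sum_{j=1}^{k-1}b_jw_j^2+\sum_{j=1}^k(z_j-z_{j-1})^2+O(|h|^3)\Big].$$

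It remains to check that $\sum_jb_jw_j^2\ge2|h|^2$. By $\sum_jh_j=0$ and Cauchy–Schwarz,

$$2k|h|^2=2\sum_{i<l}(h_l-h_i)^2\le\sum_{i<l}(l-i)\sum_{i\le j<l}w_j^2=k\sum_jb_jw_j^2.$$

The last equality holds because there are $j(k-j)$ pairs with $i\le j<l$, and the mean of $l-i$ over them is $k/2$. ∎

## 4. The motion law

**Proposition 3.** *Let $u$ be the solution from Section 2, with $T$ large. Suppose that on some time interval $u=U_\gamma+\phi$, where $\gamma=\gamma^0+h$ is $C^1$ and*

$$\langle\phi,Z_j\rangle=0\qquad(1\le j\le k),\tag{8}$$

$$|h|\le t^{-1/5},\qquad \|\phi\|_{H^2}\le\delta^2\lambda.\tag{9}$$

*Then, on that interval,*

$$\|\phi\|_{H^2}\lesssim\|f\|+\delta^2\sqrt\lambda,\tag{10}$$

$$\|f\|\lesssim\|u_t\|+\delta^2,\tag{11}$$

$$|\gamma'-R(\gamma)|\lesssim E:=\delta^5\lambda+\delta^{-3}\|u_t\|^2.\tag{12}$$

*Proof.* **Step 1: the function $u$.** We have

$$f=F(U)+L_U\phi+3U\phi^2+\phi^3.$$

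Lemma 1(a) and (9) give $\|f\|\lesssim\delta^2\lambda$. Lemma 1(a),(d) give (10), after absorbing the nonlinear terms.

The operator $L_u-L_U$ is multiplication by a function of size $O(\delta^2\lambda)$. Hence $\|L_uZ_j\|\lesssim\delta^2\lambda$, and Lemma 1(d) also holds for $L_u$.

By Lemma 1(b) and (9), $\|\mathbf 1_{I_j}u_x-Z_j\|\lesssim\delta$. Integrating (7) over $I_j$ therefore gives

$$\langle f,Z_j\rangle=P(p_j)-P(p_{j-1})+O(\delta^3\lambda),\tag{13}$$

$$\langle u_t,Z_j\rangle=S(p_j)-S(p_{j-1})+O(\delta\|u_t\|).\tag{14}$$

At $p_j$, for $1\le j<k$, Lemma 1(c) and (9) give

$$u=\sigma_j(1-4\sqrt{\varepsilon_j})+O(\delta^2\lambda),\qquad u_x=O(\delta^2\lambda).$$

Expanding $W$ about $\sigma_j$, where $W=W'=0$ and $W''=2$, we obtain

$$P(p_j)=16\,\varepsilon_j+O(\delta^3\lambda),\qquad -W'(u(p_j))=8\sigma_j\sqrt{\varepsilon_j}+O(\delta^2\lambda).\tag{15}$$

The formula for $P(p_j)$ holds trivially for $j=0,k$.

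**Step 2: the function $f$.** Write $f=\sum_jd_jZ_j+g$, with $g$ orthogonal to all the $Z_j$. By (13), (15), Lemma 1(b) and $16/m=12\sqrt2$,

$$d_j=12\sqrt2\,(\varepsilon_j-\varepsilon_{j-1})+O(\delta^3\lambda).\tag{16}$$

In particular $d_j=O(\delta^2)$. Equation (1) says that $L_ug=-u_t-\sum_jd_jL_uZ_j$. So Lemma 1(d), applied to $L_u$, yields

$$G:=\|g\|_{H^2}\lesssim\|u_t\|+\delta^4\lambda.$$

This proves (11).

**Step 3: the flux $S$.** We have $\delta\|u_t\|\le\delta^5+\delta^{-3}\|u_t\|^2\le E$, and hence $\delta G+G^2\lesssim E$. At $p_j$, for $1\le j<k$, Lemma 1(c) and (16) give $|f|+|f_x|\lesssim\delta^3+G$ and

$$\begin{aligned}f&=2\sqrt2\,\sigma_j\sqrt{\varepsilon_j}\,(d_j-d_{j+1})+O(\delta^4+G)\\&=48\,\sigma_j\sqrt{\varepsilon_j}\,(2\varepsilon_j-\varepsilon_{j-1}-\varepsilon_{j+1})+O(\delta^4\lambda+G).\end{aligned}$$

Since $u_x(p_j)=O(\delta^2\lambda)$, the terms $u_xf_x$ and $\frac12f^2$ in $S(p_j)$ are $O(E)$. For the remaining term $-W'(u)f$, multiply the last display by the second formula in (15). The result is

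$$S(p_j)=384\,q_j+O(E).\tag{17}$$

This too holds trivially for $j=0,k$.

**Step 4: the velocities.** Differentiating (8) in $t$ gives $M\gamma'=-(\langle u_t,Z_j\rangle)_j$, where

$$M=\big(\langle Z_i,Z_j\rangle\big)-\operatorname{diag}\big(\langle\phi,\partial_xZ_j\rangle\big)=m\,\mathrm{Id}+O(\delta).\tag{18}$$

Hence $m\gamma_j'=-\langle u_t,Z_j\rangle+O(\delta\|u_t\|)$. By (14) and (17), this equals $384(q_{j-1}-q_j)+O(E)$, which is (12). ∎

## 5. Proof of the Theorem

Let $T$ be large and let $u$ be the solution from Section 2. With $\phi=u(t)-U_\gamma$, the conditions (8) are $k$ equations for $\gamma$, smooth in $(t,\gamma)$. Their Jacobian in $\gamma$ is the matrix $M$ in (18), which is invertible whenever (9) holds.

The implicit function theorem gives a unique smooth branch of solutions $\gamma(t)$ with $\gamma(T)=\gamma^0(T)$. Thus $h(T)=0$ and $\phi(T)=0$. Let $[T,T^*)$ be the maximal interval on which $u$ and this branch exist and (9) holds. Then $T^*>T$. We prove (5) on this interval, with constants independent of $T$ and $T^*$.

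**Symmetry.** The transformation $u(x)\mapsto(-1)^ku(-x)$, $\gamma_j\mapsto-\gamma_{k+1-j}$ preserves (1), (8) and the initial data. By uniqueness it fixes $u$ and $\gamma$. So $\gamma_j=-\gamma_{k+1-j}$, and in particular $\sum_jh_j=0$.

**The remainder.** Let $y=\|f\|^2$. By (6) and (11), there are constants $c,C_1>0$ such that

$$y'=-2\|u_t\|^2\le-cy+\frac{C_1}t.$$

By Lemma 1(a), $y(T)\lesssim T^{-1}\ln T$. If $T\ge2/c$ and $K=K(k)$ is large, then $Kt^{-1}\ln t$ is a supersolution of this differential inequality, and it dominates $y$ at $t=T$. Hence

$$y(t)\le Kt^{-1}\ln t.\tag{19}$$

By (10), this gives the bound on $\phi$ in (5).

**The positions.** By (12) and Lemma 2,

$$\frac12\frac{d}{dt}|h|^2\le-\frac{|h|^2}{3t}+C_2|h|E.$$

The function $|h|$ is locally Lipschitz, so for almost every $t$,

$$\frac d{dt}\big(t^{1/3}|h|\big)\le C_2\,t^{1/3}E=C_2\Big(t^{-11/12}\ln t-\tfrac12\,t^{13/12}y'\Big).$$

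We integrate from $T$, integrate the last term by parts, and use (19):

$$t^{1/3}|h(t)|\lesssim t^{1/12}\ln t+T^{13/12}y(T)+\int_T^ts^{1/12}y(s)\,ds\lesssim t^{1/12}\ln t.$$

This is the bound on $h$ in (5).

**Continuation.** For large $T$, (5) implies (9) with both right-hand sides halved. Suppose $T^*<\infty$. Then $u(t)-u(T)$ is bounded in $H^2$ on $[T,T^*)$, so $T^*<T_{\max}$. By (12), $\gamma'$ is bounded on $[T,T^*)$, so $\gamma$ has a limit at $T^*$. At that time (8) holds and (9) is strict. The implicit function theorem then continues $\gamma$ beyond $T^*$ with (9) still valid, a contradiction.

Hence $T^*=\infty$, and (5) holds for all $t\ge T$. The $\gamma_j$ are ordered because $\gamma_{j+1}-\gamma_j\asymp\ln t$. ∎

## 6. Comparison with the formulas in [LY1]

Theorem 1.1 of [LY1] refers to the solution of (2) of the form $\frac1{2\sqrt2}\big(j-\frac{k+1}2\big)\ln t+a_{jk}$. Up to a common translation, (3) is the only such solution. Indeed, any such solution has $\varepsilon_j=\beta_j/\sqrt{1152\,t}$, where $\beta_0=\beta_k=0$ and the other $\beta_j$ are positive constants. Summing (2) gives $\beta_j(2\beta_j-\beta_{j-1}-\beta_{j+1})=b_j$. So $\beta$ is a critical point of the strictly convex function

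$$\tfrac12\sum_{j=1}^k(\beta_j-\beta_{j-1})^2-\sum_{j=1}^{k-1}b_j\ln\beta_j,$$

and therefore $\beta=b$.

Two signs differ from those printed in [LY1]. First, the gaps of (3) are exactly those computed in [LY1, §5.2], but the constants $a_i$ displayed there must change sign to agree with those gaps. Second, the linearized Toda system in [LY1, §5.3] is written with the sign opposite to that in Lemma 2. The attracting sign can be checked directly for $k=2$, where every symmetric solution of (2) is a time translate of $\gamma^0$. Neither point affects the statement of their theorem.

## References

[BOS] F. Bethuel, G. Orlandi, D. Smets, *Slow motion for gradient systems with equal depth multiple-well potentials*, arXiv:0909.5315.

[BS] F. Bethuel, D. Smets, *The motion law of fronts for scalar reaction-diffusion equations with multiple wells: the degenerate case*, arXiv:1312.4980.

[CP] J. Carr, R. L. Pego, *Metastable patterns in solutions of $u_t=\varepsilon^2u_{xx}-f(u)$*, Comm. Pure Appl. Math. 42 (1989), 523–576.

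[dPG] M. del Pino, K. T. Gkikas, *Ancient multiple-layer solutions to the Allen–Cahn equation*, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 1165–1199; arXiv:1703.08796.

[FH] G. Fusco, J. K. Hale, *Slow-motion manifolds, dormant instability, and singular perturbations*, J. Dynam. Differential Equations 1 (1989), 75–94.

[JL] J. Jendrej, A. Lawrie, *Dynamics of kink clusters for scalar fields in dimension 1+1*, arXiv:2303.11297.

[LY1] C. Liu, J. Yang, *Multiple-interface solutions of one dimensional generalized parabolic Cahn–Hilliard equation*, arXiv:2303.17288.

[LY2] C. Liu, J. Yang, *Solutions with single radial interface of the generalized Cahn–Hilliard flow*, arXiv:2209.14522.

[M] N. S. Manton, *An effective Lagrangian for solitons*, Nuclear Phys. B 150 (1979), 397–412.

[OR] F. Otto, M. G. Reznikoff, *Slow motion of gradient flows*, J. Differential Equations 237 (2007), 372–420.
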